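# A Short Proof of the Semi-Streaming Brooks Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Kumar and Mittal proved that a connected graph of maximum degree $\Delta$, other than a clique or an odd cycle, can be $\Delta$-colored in one pass over its edges using $n\operatorname{polylog} n$ bits. We give a short proof of this theorem. The algorithm recovers the neighborhoods of some vertices exactly. It colors all other vertices greedily, subject to a few constraints saying that two sums of colors differ, and then finishes offline. The proof needs no sparse–dense decomposition, slack generation, matching theorem or recoloring. It also improves the space bound from $O(n\log^7 n)$ to $O(n\log^5 n)$ bits.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $V=[n]$ with maximum degree $\Delta$. Its edges arrive in an arbitrary order, each exactly once. We prove the following.

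**Theorem.** *Fix an integer $a\ge1$. There is a randomized one-pass algorithm that, with probability $1-O(n^{-a})$, outputs a proper $\Delta$-coloring of $G$ if one exists, and otherwise reports that there is none. In particular, it $\Delta$-colors every connected graph that is neither a clique nor an odd cycle.*

*The algorithm runs in polynomial time. It uses $O(n\log^5 n)$ bits if $\Delta$ is given in advance, and $O(n\log^6 n)$ bits otherwise.*

### Previous work

Assadi, Chen and Khanna [1] gave a semi-streaming algorithm for $(\Delta+1)$-coloring by *palette sparsification*. Each vertex samples a short list of colors, and only edges whose endpoints have intersecting lists are stored.

The theorem above is due to Assadi, Kumar and Mittal [2], with $O(n\log^7 n)$ bits for known $\Delta$. Their algorithm computes a sparse–dense decomposition from the stream and classifies its almost-cliques in three ways. It then recovers two kinds of helper structures and colors the graph in six phases.

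Assadi and Yazdanyar [3] greatly simplified the $(\Delta+1)$ case by letting list sizes vary between vertices, and McGregor [10] shortened their analysis. The concluding section of [3] asks whether this approach can give $\Delta$-coloring "without the complicated algorithms" and case analysis of [2].

Flin and Halldórsson [7] obtained $(\Delta-1)$-colorings of graphs with large $\Delta$ and no $K_\Delta$. Their proof builds on the decomposition and on lemmas of [2]. To our knowledge, no simpler proof of the $\Delta$-coloring theorem than the original has appeared.

### What is new

We answer the question of Assadi and Yazdanyar affirmatively. Correctness follows from three short lemmas, proved in Section 4. The only external results we use are the Chernoff bound, Reed–Solomon decoding, and the classical offline theorem of Brooks. All three are also used in [2].

Each vertex receives a random *budget*. The budget sets both the expected size of its color list and the size of a sketch of its neighborhood. The sketches reveal the exact neighborhoods of a set $K$ of vertices, and we color $K$ last. Two observations make this work.

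1. **Sparse and dense vertices need not be distinguished.** A coloring of $G-K$ can fail to extend to a component of $G[K]$ only if the end blocks of that component are cliques. Such a clique contains two vertices $s,u$ whose closed neighborhoods agree inside $K$ but differ outside it.

2. **One constraint removes the obstruction.** It suffices that the colors on the outside neighbors of $s$ and of $u$ have different *sums*. In a greedy coloring, this forbids at most one color at one vertex. That vertex can afford the loss, because it has an uncolored neighbor, namely $s$ or $u$.

### Ideas taken from elsewhere

- Sketching neighborhoods at several scales, decoding them relative to a known set, and looking at a vertex with the most non-neighbors come from [2, Section 4.4]. There they are applied to almost-cliques of size $\Delta+1$.
- Unequal list sizes come from [3], and the last calculation in Lemma 2 follows [10].
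- The end-block argument in Lemma 3 is the standard one for degree-choosability [4, 6].
- The sum constraint generalizes a known trick: delete a clique and add an edge between two of its outside neighbors (see Rabern [11]). Adding edges and postponing choosable subgraphs are also used in [7].

## 2. Tools

We write $N(v)$ for the neighborhood of $v$ in $G$, put $N[v]=N(v)\cup\{v\}$, and use $\oplus$ for symmetric difference. Colors are the integers $1,\dots,\Delta$. We assume $n\ge2$ and set
$$\lambda=\lceil 16(a+1)\ln n\rceil .$$
"With high probability" (w.h.p.) means with probability $1-O(n^{-a})$.

**Chernoff bound.** Let $Z$ be a sum of independent $[0,1]$-valued random variables. Then $\Pr[Z\le \mathbb EZ/2]\le e^{-\mathbb EZ/8}$, and $\Pr[Z\ge 2m]\le e^{-m/3}$ for every $m\ge\mathbb EZ$.

**Brooks' theorem** [5, 8]. A connected graph of maximum degree $d$ that is neither a clique nor an odd cycle has a proper $d$-coloring. One can be found in polynomial time.

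**Blocks.** A block of a connected graph $C$ is a maximal connected subgraph with no cut vertex of its own. Blocks are induced subgraphs, and those with at least three vertices are 2-connected. Every connected graph $C$ has an *end block* $B$, meaning a block that contains at most one cut vertex of $C$. We call the other vertices of $B$ *inner*. There is at least one inner vertex, and all neighbors in $C$ of an inner vertex lie in $B$.

**Sketches.** Fix a prime $q$ with $n^{a+3}\le q\le 2n^{a+3}$, and choose $\xi\in\mathbb F_q$ uniformly at random. The *$t$-sketch* of a set $X\subseteq[n]$ consists of the following elements of $\mathbb F_q$:
$$\sum_{x\in X}x^j\quad(0\le j<2t),\qquad\text{and the fingerprint}\quad\sum_{x\in X}\xi^x .$$
It takes $O(t\log n)$ bits and can be updated as elements of $X$ arrive.

**Fact (sparse recovery).** *Fix $X,T\subseteq[n]$. Given $T$ and the $t$-sketch of $X$, a polynomial-time procedure returns $X$ if $|X\oplus T|\le t$. If $|X\oplus T|>t$, it rejects with probability at least $1-n/q$.*

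*Proof.* Subtracting the sketch of $T$ gives the power sums and fingerprint of the vector $y=\mathbf 1_X-\mathbf 1_T$. Syndrome decoding of Reed–Solomon codes [9] recovers any $y\in\mathbb F_q^n$ with at most $t$ nonzero entries from the sums $\sum_x y_xx^j$, $0\le j<2t$, in polynomial time.

Run this decoder, and accept its output only if it has at most $t$ nonzero entries and the right fingerprint. The output does not depend on $\xi$. A wrong output is therefore accepted only if $\xi$ is a root of a fixed nonzero polynomial of degree at most $n$. ∎

We call this procedure *decoding $X$ relative to $T$*.

## 3. The pass over the stream

Until Section 6 we assume that $\Delta$ is known. If $\Delta\le\lambda$, we store the whole graph in $O(n\log^2n)$ bits and solve the problem offline using Brooks' theorem. So assume $\Delta>\lambda$.

**Before the stream,** each vertex $v$ makes the following choices, independently of the other vertices.

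- It draws a **budget** $k(v)\in\{\lambda,\dots,\Delta\}$ with
$$\Pr[k(v)\ge d]=\lambda/d\qquad(\lambda\le d\le\Delta).\tag{1}$$
To sample it, start at $k=\lambda$. While $k<\Delta$, increment $k$ with probability $k/(k+1)$, and otherwise stop.
- It draws a **list** $L(v)$ containing each color independently with probability $k(v)/\Delta$.
- It becomes **marked** with probability $1/2$, independently of its budget and list.

**During the stream,** we maintain the $2k(v)$-sketch of $N[v]$ for every $v$. We also store every edge $uv$ with $L(u)\cap L(v)\ne\emptyset$.

**After the stream,** let $S=\{s:k(s)=\Delta\}$. For $s\in S$ we have $|N[s]|\le 2k(s)$, so decoding relative to $\emptyset$ yields $N[s]$. We then try to decode every $N[v]$ relative to every $N[s]$ with $s\in S$. There are at most $n^2$ attempts, so w.h.p. none returns a wrong answer. We thus learn the set of **known** vertices
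$$K=\{v:\ |N[v]\oplus N[s]|\le 2k(v)\text{ for some }s\in S\},$$
together with all their neighborhoods. Note that $S\subseteq K$, and that $K$ depends only on $G$ and the budgets.

## 4. Coloring the graph

In this section we assume that $G$ contains no $K_{\Delta+1}$. Call a component of $G[K]$ **tight** if all its vertices have degree $\Delta$ in $G$. In each tight component, choose one end block by a fixed deterministic rule.

### Step 1: Choose the constraints

A **good pair** for a chosen block $B$ is a pair of marked vertices $s,u\in B$ such that
$$N[s]\cap K=N[u]\cap K=B\qquad\text{and}\qquad N[s]\ne N[u].$$

**Lemma 1.** *W.h.p., every chosen block is 2-connected and is not a cycle, and every chosen block that is a clique has a good pair.*

*Proof.* For each vertex $v$ of degree $\Delta$, fix a neighbor $w_v$ that maximizes $|N[v]\setminus N[w_v]|$. Put
$$X_v=N[v]\setminus N[w_v]\subseteq N(v).$$
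These sets depend only on $G$. Every neighbor $u$ of $v$ has $|N[u]|\le|N[v]|$, so
$$|N[u]\oplus N[v]|\le 2\,|N[v]\setminus N[u]|\le 2|X_v| .$$
By the definition of $K$, it follows that

> $(\ast)$ if $s\in S$ has degree $\Delta$, then every neighbor $u$ of $s$ with $k(u)\ge|X_s|$ is in $K$.

Say that a set $X$ with $\lambda\le|X|\le\Delta$ is *hit* if it contains at least three marked vertices of budget at least $|X|$. By (1), the number of such vertices is binomial with mean $|X|\cdot\frac{\lambda}{2|X|}=\lambda/2$. Since $\lambda\ge8$, a fixed set $X$ is hit except with probability $e^{-\lambda/16}\le n^{-a-1}$. So w.h.p., for every $v$ of degree $\Delta$, the set $N(v)$ is hit, and so is $X_v$ if $|X_v|\ge\lambda$. Assume that this holds.

Let $B$ be a chosen block and $v$ an inner vertex of $B$. Since $N(v)$ is hit, $v$ has three marked neighbors in $S$, and they all lie in $B$. Hence $B$ is 2-connected and is not a cycle. At least one of these three neighbors is inner; call it $s$.

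Now suppose that $B$ is a clique, so that $N[s]\cap K=B$. Since $|N[s]|=\Delta+1$ and $G$ has no $K_{\Delta+1}$, some neighbor of $s$ is not in $K$. All budgets are at least $\lambda$, so $(\ast)$ forces $|X_s|>\lambda$. Thus $X_s$ is hit.

By $(\ast)$ again, $X_s$ contains three marked vertices of $K$, and they lie in $B$. At least one of them is inner; call it $u$. Then $N[u]\cap K=B$. Finally $w_s\in N[s]\setminus N[u]$, so $s,u$ is a good pair. ∎

For each chosen block that is a clique and has a good pair, select one such pair $s,u$ by a fixed deterministic rule. We impose the following **constraint** on the coloring $\varphi$, with sums taken in the integers:
$$\sum_{x\in N[s]\setminus N[u]}\varphi(x)\ \ne\sum_{x\in N[u]\setminus N[s]}\varphi(x).\tag{2}$$
Its *support* $N[s]\oplus N[u]$ is nonempty and disjoint from $K$. The selected pairs are disjoint, since they lie in different components of $G[K]$.

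For example, if $B$ is a $\Delta$-clique, then $s$ and $u$ each have one neighbor outside $B$. In this case (2) says that these two neighbors get different colors.

### Step 2: Color the unknown vertices greedily

Process $V\setminus K$ in order of nondecreasing budget, breaking ties by vertex number. When $x$ is processed, call a color $c$ *forbidden* if

- an already colored neighbor of $x$ has color $c$; or
- $x$ is the last vertex in the support of a constraint, and $\varphi(x)=c$ would violate that constraint.

Give $x$ the smallest color of $L(x)$ that is not forbidden. If there is none, the step fails.

The algorithm has enough information to do this. It knows all the constraints. If a colored neighbor $y$ of $x$ has $\varphi(y)\in L(x)$, then $L(x)\cap L(y)\neq\emptyset$, so the edge $xy$ was stored.

**Lemma 2.** *W.h.p., Step 2 does not fail, and so it produces a proper coloring of $G-K$ that satisfies every constraint.*

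*Proof.* For a vertex $x$, call a neighbor $y$ *spare* if $y$ is unmarked and $k(y)>k(x)$. Let $Y$ be the number of spare neighbors of $x$. We claim that if $x$ is processed, at most $\deg(x)-Y$ colors are forbidden.

Charge each color of the first kind to a neighbor that has this color. That neighbor is outside $K$. A constraint whose last vertex is $x$ forbids at most one color, because $\varphi(x)$ occurs exactly once in (2). Charge this color to the member of the constraint's pair that is adjacent to $x$. That neighbor is in $K$.

The pairs are disjoint, so no neighbor is charged twice. A spare neighbor is never charged, since it is still uncolored and, being unmarked, belongs to no pair. This proves the claim.

Condition on all budgets, all marks, and all lists except $L(x)$. This determines whether $x$ is processed and which colors are then forbidden. The list $L(x)$ still contains each color independently with probability $p=k(x)/\Delta$. So the conditional probability of failing at $x$ is at most $(1-p)^{\Delta-\deg(x)+Y}$. It is zero if $k(x)=\Delta$, since then $x\in K$.

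Now condition only on $k(x)=k<\Delta$. By (1), each neighbor of $x$ is spare independently with probability $\rho=\frac{\lambda}{2(k+1)}$. Hence the probability of failing at $x$ is at most
$$
\mathbb E\big[(1-p)^{\Delta-\deg(x)+Y}\big]
=(1-p)^{\Delta-\deg(x)}(1-p\rho)^{\deg(x)}
\le(1-p\rho)^{\Delta}
\le e^{-\frac{\lambda k}{2(k+1)}}
\le e^{-\lambda/4}.
$$
A union bound over $x$ completes the proof. ∎

### Step 3: Color the known vertices

This step is deterministic and uses only edges with an endpoint in $K$, all of which are known.

**Lemma 3.** *Suppose the conclusion of Lemma 1 holds. Then every proper $\Delta$-coloring of $G-K$ that satisfies the constraints extends, in polynomial time, to a proper $\Delta$-coloring of $G$.*

*Proof.* Let $U$ be a connected set of uncolored vertices and let $R\subseteq U$ be nonempty. We can always color $U\setminus R$ greedily in order of decreasing distance from $R$ in $G[U]$, because each vertex has an uncolored neighbor when its turn comes. Call this *coloring $U$ toward $R$*.

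There are no edges between different components of $G[K]$, so we treat each component $C$ separately. If $C$ is not tight, color it toward a vertex of degree less than $\Delta$ in $G$, and then color that vertex.

If $C$ is tight, color it toward its chosen block $B$. All neighbors of $B$ outside $B$ are now colored. For $v\in B$, let $A(v)$ be the set of colors that do not appear on $N(v)\setminus B$. Since $|N(v)\setminus B|=\Delta-\deg_B(v)$, we have $|A(v)|\ge\deg_B(v)$.

*Case 1: the sets $A(v)$ are not all equal.* Since $B$ is connected, there are adjacent $v,w\in B$ and a color $c\in A(v)\setminus A(w)$. Give $v$ the color $c$. Now $w$ has two neighbors of color $c$, namely $v$ and a vertex outside $B$. The graph $B-v$ is connected, so we can color it toward $w$. Then $w$ sees at most $\Delta-1$ distinct colors, so we can color $w$ as well.

*Case 2: all the sets $A(v)$ equal one set $A$.* It suffices to color the graph $B$ with colors from $A$. Its maximum degree is at most $|A|$, and it is not a cycle. If $B$ is not a clique, Brooks' theorem gives such a coloring. If $B$ is a clique and $|A|\ge|B|$, use distinct colors.

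The only remaining possibility is that $B$ is a clique and $|A|=|B|-1$. Let $s,u$ be its selected pair. Each of the sets $N[s]\setminus B$ and $N[u]\setminus B$ has $\Delta-|A|$ vertices and shows all $\Delta-|A|$ colors outside $A$. So each set shows each of these colors exactly once, and the two sets have the same color sum. Cancelling their common vertices contradicts (2). Hence this possibility does not occur. ∎

## 5. Proof of the theorem for known $\Delta$

**Correctness.** The algorithm runs Steps 1–3. If some step cannot be completed, it reports that there is no $\Delta$-coloring.

If $G$ is $\Delta$-colorable, then it has no $K_{\Delta+1}$, and Lemmas 1–3 show that w.h.p. a proper $\Delta$-coloring is found. For any $G$, as long as the decoding is correct, no step gives adjacent vertices the same color. So if $G$ is not $\Delta$-colorable, the algorithm w.h.p. reports this.

**Space during the stream.** By (1),
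$$\mathbb E\,k(v)=\sum_{d=1}^{\Delta}\min(1,\lambda/d)\le\mu,\qquad\text{where }\mu=\lambda(1+\ln\Delta).$$
Thus a fixed color lies in $L(v)$ with probability at most $\mu/\Delta$, independently for different $v$. Since $\mu\ge\lambda$ and $n>\Delta$, the Chernoff bound and a union bound show that w.h.p.:

1. $\sum_v k(v)/\Delta\le 2n\mu/\Delta$;
2. each color lies in at most $2n\mu/\Delta$ lists;
3. for every vertex $v$, each color lies in the lists of at most $2\mu$ neighbors of $v$.

By item 1, the sketches take $O(n\mu\log n)$ bits. By item 2, the lists have total size at most $2n\mu$. By item 3, at most $\sum_v 2\mu|L(v)|\le4n\mu^2$ edges are stored. The total is
$$O(n\mu^2\log n)=O(n\log^3n\,\log^2\Delta)=O(n\log^5n)\quad\text{bits}.$$
We abort if this bound is exceeded, which makes it a worst-case bound.

**Space and time after the stream.** We store $N[s]$ explicitly only for $s\in S$. For any other $v\in K$, we store one suitable $s\in S$ and the set $N[v]\oplus N[s]$. This takes $O(k(v)\log n)$ bits for each $v\in K$, and it answers every adjacency query with an endpoint in $K$.

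The constraints and the sets $A(v)$ are computed when needed. Finding components, blocks and distances, and running Lovász's algorithm [8] for Brooks' theorem, require only graph searches and greedy coloring. Given adjacency queries, these take polynomial time and $O(n\log n)$ further bits. ∎

## 6. Unknown $\Delta$

As in [2], we try all powers of two. We count the degree of every vertex. We also store the first $n\lambda$ edges, which handles the case $\Delta\le\lambda$.

In parallel, for each power of two $Q$ with $\lambda<Q<2n$, we run a copy of the pass from Section 3 with two changes:

- The budgets $k'(v)$ follow (1) with $Q$ in place of $\Delta$.
- The list $L'(v)$ contains each color of $[Q]$ with probability $\min(1,2k'(v)/Q)$.

If $Q\ge\Delta$, the space calculation of Section 5 applies to this copy with different constants. We discard any copy that exceeds the resulting $O(n\log^5n)$ bound. The total space is then $O(n\log^6n)$.

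After the stream we know $\Delta$. If $\Delta>\lambda$, take the copy with $\Delta\le Q<2\Delta$, which w.h.p. was not discarded. Put $k(v)=\min(k'(v),\Delta)$. These budgets have exactly the distribution (1). Moreover,
$$\min(1,2k'(v)/Q)\ge k(v)/\Delta,$$
so we can independently subsample $L'(v)\cap[\Delta]$ to obtain a list $L(v)$ with exactly the distribution of Section 3.

The sketches required for $k$ are truncations of those kept for $k'$. The edges required for $L$ are among those stored for $L'$. We can therefore proceed as if $\Delta$ had been known. This completes the proof of the theorem. ∎

**Remark (edge deletions).** Like the algorithm of [2], ours extends to streams with deletions, with the same space bounds. Here $G$ and $\Delta$ refer to the final graph.

The sketches are linear, so only the stored edges need attention. Instead of storing them, keep a $\lceil2\mu\rceil$-sketch of $\{u\in N(v):c\in L(u)\}$ for every $v$ and every $c\in L(v)$. By item 3 of Section 5, all these sets can w.h.p. be decoded relative to $\emptyset$. By item 2, the sketches take $O(n\mu^2\log n)$ bits. The same change, with adjusted constants, applies to each copy above. For the case $\Delta\le\lambda$, keep a $\lambda$-sketch of every $N(v)$.
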